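\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\kk}{\mathbf k}
\newcommand{\xx}{\mathbf x}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Optimal partitions in the generalized\\ Ramsey--Tur\'an problem for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Jiang, Liu and Sankar proved that, among $K_t$-free graphs with sublinear independence number, the density of $K_s$ is maximized by a join of generalized Bollob\'as--Erd\H os graphs. They asked how many factors this join has. For all $s$ and $t$, we determine this number up to an additive absolute constant: it follows an explicit piecewise linear law with infinitely many phases. We also find the threshold for the periodic behavior conjectured by Balogh, Liu and Sharifzadeh, previously known to lie between $2.08s$ and $5s$. There is an explicit constant $\gamma=2.736\ldots$ such that, for every $s\ge3$, their conjecture holds when $t\ge\gamma s+1$ and fails when $2s\le t\le\gamma s-12$.
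\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{Turan}, the densest $K_t$-free graphs consist of $t-1$ large independent sets. Ramsey's theorem \cite{Ramsey} shows that a large $K_t$-free graph cannot have bounded independence number, but its independent sets can be far smaller than linear. Ramsey--Tur\'an theory asks how much density is lost when they are required to be small.

Let $\mathrm{RT}(n,K_s,K_t,\ell)$ be the largest number of copies of $K_s$ in a $K_t$-free graph with $n$ vertices and independence number less than $\ell$. This paper concerns the \emph{Ramsey--Tur\'an density}
\[
\varrho_s(K_t)=\lim_{\delta\to0}\ \lim_{n\to\infty}\frac{\mathrm{RT}(n,K_s,K_t,\delta n)}{\binom ns}.
\]
For $s=2$, Erd\H os and S\'os \cite{ES} treated odd $t$, Szemer\'edi \cite{Sz} and Bollob\'as and Erd\H os \cite{BE} treated $t=4$, and Erd\H os, Hajnal, S\'os and Szemer\'edi \cite{EHSS} treated the remaining even $t$. The extremal structures are periodic: one new part appears each time $t$ grows by two. The case $s\ge3$ was first considered by Balogh, Liu and Sharifzadeh \cite{BLS}, who solved it for $s=3$ and for $t=s+2$. We describe what is known in the language of Gao, Jiang, Liu and Sankar \cite{GJLS}.

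\begin{defn}
A \emph{$(b,a)$-partition} of a graph divides its vertices into $a$ \emph{parts}, and each part into $\lfloor b/a\rfloor$ or $\lceil b/a\rceil$ equal \emph{cells}, with $b$ cells in total. The edge density is required to be $o(1)$ inside a cell, $\frac12-o(1)$ between two cells of one part, and $1-o(1)$ between two parts.
\end{defn}

Whenever $a+b=t-1$, randomly rotated Bollob\'as--Erd\H os graphs give a $K_t$-free graph with sublinear independence number and a $(b,a)$-partition. We call $a$ \emph{optimal} for $(s,t)$ if this construction attains $\varrho_s(K_t)$ for a suitable distribution of the vertices among the parts; Section~\ref{sec:patterns} gives the formula for its density. The main theorem of \cite{GJLS} says that an optimal $a$ always exists, and Problem~5.1 of that paper asks for its value. The following earlier conjecture, stated here in the form of \cite[Conjecture~4.1]{GJLS}, proposes the largest $a$ compatible with $b\ge\max\{a,s\}$.

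\begin{conj}[\cite{BLS}]\label{conj}
Let $t-2\ge s\ge3$. If $t<2s$, then $a=t-1-s$ is optimal. If $t\ge2s$, then $a=\lfloor(t-1)/2\rfloor$ is optimal.
\end{conj}

The second assertion is the periodic behavior seen for $s=2$. It was proved in \cite{GJLS} for $t>s^2(s-1)/2+s$, and disproved there for $2s\le t\le2.08s$ and $s$ large. Independently, Balogh, Magnan and Palmer \cite{BMP} solved the cases $s=4,5$, found counterexamples to both assertions, and proved the conjecture for $t\ge5s$. To our knowledge this is the best previous bound, and both papers ask where periodicity begins.

Our first result answers this question. Let $\theta_1=0.2690\ldots$ be the unique root in $(0,1)$ of
\begin{equation}\label{eq:theta1}
\log\frac{\bigl(1+\sqrt{1+8\theta^2}\bigr)^2}{16\theta}+1+5\theta-2\sqrt{1+8\theta^2}=0,
\end{equation}
and set $\gamma=2/(1-\theta_1)=2.736\ldots$.

\begin{theorem}\label{thm:range}
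Let $t-2\ge s\ge3$.
\begin{enumerate}[(1)]
\item If $t\ge\gamma s+1$, then Conjecture~\ref{conj} is true, and no other value of $a$ is optimal.
\item If $2s\le t\le\gamma s-12$, or if $t$ is odd and $2s\le t\le\gamma s-6$, then Conjecture~\ref{conj} is false.
\item Suppose $t<2s$ and let $\kappa=\lfloor s/(t-1-s)\rfloor$. Conjecture~\ref{conj} is true if $s\le2^{\binom{\kappa+1}2}$ and false if $s>11\cdot2^{\binom{\kappa+2}2}$.
\end{enumerate}
\end{theorem}

For each $s$, this leaves at most $13$ values of $t\ge2s$ undecided. Part (3) shows that there is a second threshold: as $t$ increases from $s+2$, the conjecture turns from true to false at $t=s+(1+o(1))s/\sqrt{2\log_2s}$.

Our main result describes the optimal partitions for all $s$ and $t$, including the range between the two thresholds. For $k\ge1$ and $0<\theta\le1$, define
\[
P_k(z)=\sum_{j=0}^k\binom kj2^{-\binom j2}z^j,\qquad
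g_k(\theta)=\max_{u\ge0}\bigl(\log P_k(u)-k\theta u\bigr),\qquad
m_k(\theta)=-\theta g_k'(\theta).
\]
We shall see that the equation $g_k(\theta)/(k+1)=g_{k+1}(\theta)/(k+2)$ has exactly one root $\theta_k\in(0,1)$; for $k=1$ it is equation \eqref{eq:theta1}. Moreover, with $\theta_0=1$, the numbers
\[
\sigma_k^-=\frac{m_k(\theta_{k-1})}{k+1},\qquad\sigma_k^+=\frac{m_k(\theta_k)}{k+1}
\]
satisfy $0=\sigma_1^-<\sigma_1^+<\sigma_2^-<\sigma_2^+<\cdots$ and tend to $1$. Let $\varphi$ be the continuous function that equals $1/(k+1)$ on $[\sigma_k^-,\sigma_k^+]$ and is linear on $[\sigma_k^+,\sigma_{k+1}^-]$, for every $k$. Extend it by $1/2$ on $(-\infty,0]$ and by $0$ on $[1,\infty)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. If $t-2\ge s\ge3$, $T=t-1$, and $a$ is optimal for $(s,t)$, then
\[
\left\lfloor T\varphi\Bigl(\frac{s+C}T\Bigr)\right\rfloor\le a\le\left\lceil T\varphi\Bigl(\frac{s-C}T\Bigr)\right\rceil .
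\]
In particular, $a=T\varphi(s/T)+O(1)$ uniformly in $s$ and $t$.
\end{theorem}

The theorem of \cite{GJLS} leaves up to linearly many candidates for $a$, and Theorem~\ref{thm:main} leaves boundedly many. If $\sigma_k^-T+C\le s\le\sigma_k^+T-C$, only the floor and the ceiling of $T/(k+1)$ remain. If in addition $k+1$ divides $T$, then $a=T/(k+1)$, and we obtain the exact value
\[
\varrho_s(K_t)=\frac{s!}{(ak)^s}\,[z^s]P_k(z)^a .
\]
For example, when $s$ is large, $1.6s\le t\le2.5s$ and $t\equiv1\pmod3$, the join of $(t-1)/3$ Bollob\'as--Erd\H os graphs of equal order is extremal. Table~\ref{tab} lists the first few phases.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
\toprule
$t/s$ & above $2.74$ & $2.54$ to $2.74$ & $1.55$ to $2.54$ & $1.42$ to $1.55$ & $1.34$ to $1.42$\\
\midrule
cells in a typical part & $1$ & $1$ or $2$ & $2$ & $2$ or $3$ & $3$\\
\bottomrule
\end{tabular}
\caption{Optimal partitions for large $s$. The endpoints are rounded.}\label{tab}
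\end{table}

\paragraph{Organization.} In Section~\ref{sec:reduction} we restate the structure theorem of \cite{GJLS} in terms of the polynomials $P_k$ and collect consequences of their real-rootedness. Section~\ref{sec:main} proves Theorem~\ref{thm:main} for $T\le3s$. Section~\ref{sec:range} proves Theorem~\ref{thm:range}, whose first part covers $T>3s$. We close with open problems in Section~\ref{sec:concluding}.

\paragraph{Notation.} Throughout, $t-2\ge s\ge3$ and $T=t-1$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise. We write $[z^j]P$ for the coefficient of $z^j$ in $P$. Log-concave sequences are understood to be nonnegative and to have no internal zeros. A \emph{Bernoulli sum} is a finite, possibly empty, sum of independent nonconstant $\{0,1\}$-valued random variables.

\section{Reduction to Real-Rooted Polynomials}\label{sec:reduction}

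We first express $\varrho_s(K_t)$ as the maximum of a coefficient in a product of the polynomials $P_k$. We then record the estimates on such coefficients that will be needed later.

\subsection{Patterns}\label{sec:patterns}

A \emph{pattern} is a list $\kk=(k_1,\ldots,k_a)$ of positive integers. It has $a$ parts and $b=\sum k_i$ cells, its $i$th part has \emph{size} $k_i$, and its \emph{cost} is $a+b$. It is \emph{balanced} if the sizes differ by at most one. We call two cells in the same part a \emph{half edge}. Suppose that each cell of the $i$th part has \emph{weight} $x_i\ge0$, and put
\[
F(\kk,\xx)=[z^s]\prod_{i=1}^aP_{k_i}(x_iz),\qquad
\Lambda(\kk)=s!\max\Bigl\{F(\kk,\xx):\sum k_ix_i=1\Bigr\}.
\]
If the weights are the proportions of vertices in the cells, then $s!F(\kk,\xx)$ is the limiting $K_s$-density of the construction in the introduction. Thus $a$ is optimal precisely when the balanced pattern of cost $T$ with $a$ parts satisfies $\Lambda(\kk)=\varrho_s(K_t)$.

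It is convenient to remove the constraint on the weights. Set
\[
N(\kk,\xx)=e^{-\sum k_ix_i}F(\kk,\xx).
\]
Since $F$ is homogeneous of degree $s$, we have $\max_{\xx\ge0}N(\kk,\xx)=(s/e)^s\Lambda(\kk)/s!$, and if $b\ge s$ then every maximizer has $\sum k_ix_i=s$. We say that $(\kk,\xx)$, or just $\kk$, is \emph{extremal} if it maximizes $N$ over all patterns of cost at most $T$ and all nonnegative weights.

\begin{theorem}[\cite{GJLS}]\label{thm:GJLS}
If $(\kk,\xx)$ is extremal, then $\Lambda(\kk)=\varrho_s(K_t)$, the pattern $\kk$ is balanced and has cost $T$, and $0<x_i\le x_j$ whenever $k_i\ge k_j$.
\end{theorem}

This combines Theorems~2.4 and~3.1 of \cite{GJLS}. Section~3 of that paper proves these structural properties for every extremal weighted graph with edge weights in $\{\frac12,1\}$, and hence for every extremal pattern. No weight is zero, because deleting a part of weight zero would give an extremal pattern of smaller cost.

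Conditioning on whether a given cell is used, and differentiating, we get
\begin{equation}\label{eq:rec}
P_{k+1}(z)=P_k(z)+zP_k(z/2),\qquad P_{k+1}'(z)=(k+1)P_k(z/2),
\end{equation}
where $P_0=1$. The next lemma is a special case of a classical theorem of Laguerre on multiplier sequences.

\begin{lemma}\label{lem:roots}
There is a set $\cR_k$ of $k$ positive numbers such that $P_k(z)=\prod_{r\in\cR_k}(1+z/r)$. It satisfies $\sum_{r\in\cR_k}1/r=k$ and $\sum_{r\in\cR_k}r=k2^{k-1}$.
\end{lemma}

\begin{proof}
Assume inductively that $P_k$ has zeros $-r_1,\ldots,-r_k$ with $r_1>0$ and $r_{l+1}>2r_l$. By \eqref{eq:rec}, both $P_{k+1}(-r_l)=-r_lP_k(-r_l/2)$ and $P_{k+1}(-2r_l)=P_k(-2r_l)$ have sign $(-1)^l$. So $P_{k+1}(-r)$ vanishes in each of $(0,r_1),(2r_1,r_2),\ldots,(2r_k,\infty)$, which completes the induction. The two sums can be read off from the coefficients.
\end{proof}

By Newton's inequalities, every product of polynomials $P_{k_i}(x_iz)$ therefore has log-concave coefficients.

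Given an extremal $(\kk,\xx)$, choose a random set of $s$ cells with probability proportional to its contribution to $F$, and let $X_i$ be the number of chosen cells in the $i$th part. The equations $\partial N/\partial x_i=0$ say that
\begin{equation}\label{eq:stat}
\E X_i=k_ix_i,\qquad\text{and in particular }x_i\le1.
\end{equation}
For a set $I$ of parts, the variable $X=\sum_{i\in I}X_i$ satisfies
\begin{equation}\label{eq:law}
\Pr[X=j]\ \propto\ [z^j]\prod_{i\in I}P_{k_i}(x_iz)\cdot[z^{s-j}]\prod_{i\notin I}P_{k_i}(x_iz).
\end{equation}
The second factor is log-concave in $j$, and $X=\min\{s,\sum_{i\in I}k_i\}$ with positive probability. If we replace the parts in $I$ by others, so that the first factor is multiplied by $\omega_j$ for each $j$, then $F$ is multiplied by $\E\,\omega_X$.

\subsection{Ratios of coefficients}

Part (2) of the following lemma is a form of Darroch's theorem \cite{Darroch}. See \cite{Pitman} for a survey of such estimates and of the tilting method that we use in Section~\ref{sec:exchange}.

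\begin{lemma}\label{lem:darroch}
Let $H(w)=\sum_{j=0}^nH_jw^j$ be a product of $n$ linear factors with positive coefficients. Put $\zeta_j=H_{j-1}/H_j$ and $M(w)=wH'(w)/H(w)$.
\begin{enumerate}[(1)]
\item If $K$ is obtained from $H$ by omitting one factor, then $\zeta_j\le K_{j-1}/K_j\le\zeta_{j+1}$ for $1\le j<n$.
\item We have $j-1\le M(\zeta_j)\le j$ for $1\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $H=\prod_l(1+\alpha_lw)$. Part (1) follows from $H_j=K_j+\alpha_lK_{j-1}$ and the log-concavity of $(K_j)$. Let $\xi_l$ be the ratio in (1) when the $l$th factor is omitted. Extracting $[w^j]$ from $wH'$ gives $j=\sum_l\alpha_l\xi_l/(1+\alpha_l\xi_l)$. Hence $M(\zeta_j)\le j\le M(\zeta_{j+1})$ for $1\le j<n$. As $0\le M\le n$, this proves (2).
\end{proof}

\begin{lemma}\label{lem:flat}
For every $L>0$ there is $V_0$ with the following property. Let $Y$ and $Z$ be independent Bernoulli sums with $V=\Var Y\ge V_0$ and $\E Z\le L$. If $j$ and $j'$ are integers within $L$ of $\E Y$, then
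\[
\Pr[Y+Z=j']=e^{O_L(1/V)}\Pr[Y=j].
\]
\end{lemma}

\begin{proof}
Let $q_1,\ldots,q_n$ be the means of the summands of $Y$, and apply Lemma~\ref{lem:darroch} to $H(w)=\E w^Y$. Since $V\le\min\{\E Y,n-\E Y\}$, we have $1\le j\le n$. Also,
\[
|M(w)-\E Y|=\sum_l\frac{q_l(1-q_l)|w-1|}{1-q_l+q_lw}\ge V\bigl(1-e^{-|\log w|}\bigr).
\]
At $w=\zeta_j$ the left side is at most $L+1$, so $\zeta_j=e^{O_L(1/V)}$. This proves the lemma for $Z=0$. Now add the summands of $Z$ one at a time. The variance stays at least $V$ and the mean stays within $2L$ of $j'$. By what we just proved, a summand of mean $q$ multiplies the probability of $j'$ by $1-q+qe^{O_L(1/V)}=e^{O_L(q/V)}$, and these values $q$ sum to at most $L$.
\end{proof}

\section{Locating the optimal partition}\label{sec:main}

A part of size $k$ has cost $k+1$, so $k+2$ parts of size $k$ can be exchanged for $k+1$ parts of size $k+1$. We shall show that the effect of this exchange on $\log N$ is governed by
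\[
\Delta_k(\theta)=(k+1)g_{k+1}(\theta)-(k+2)g_k(\theta),
\]
where $\theta$ is a parameter determined by the whole pattern. We study $\Delta_k$ in the first two subsections and carry out the exchange in the next two.

\subsection{A single part}

Let $\mu_k(u)=uP_k'(u)/P_k(u)=\sum_{r\in\cR_k}u/(u+r)$. As $u$ runs over $(0,\infty)$, the function $\mu_k(u)$ increases from $0$ to $k$, while $\mu_k(u)/(ku)$ decreases from $1$ to $0$. For $0<\theta<1$, the maximum defining $g_k(\theta)$ is therefore attained at the unique $u=u_k(\theta)>0$ with $\mu_k(u)=k\theta u$. Since $g_k'=-ku_k$, we have
\[
m_k(\theta)=k\theta u_k(\theta)=\mu_k(u_k(\theta)).
\]
Both $u_k$ and $m_k$ are strictly decreasing, and $u_k$, $m_k$, $g_k$ tend to $0$ as $\theta\to1$.

Put $d_k=k-m_k$. With $u=u_k(\theta)$, the identities \eqref{eq:rec} give $\theta=P_{k-1}(u/2)/P_k(u)$ and $d_k=kP_{k-1}(u)/P_k(u)$. Hence $d_k(\theta)/\theta=k\prod_{r\in\cR_{k-1}}\frac{r+u}{r+u/2}$, and so
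\begin{equation}\label{eq:d}
k\theta\le d_k(\theta)\le k2^{k-1}\theta,\qquad\text{and $d_k(\theta)/\theta$ is nonincreasing.}
\end{equation}
We also have $\Delta_k'(\theta)=-\delta_k(\theta)/\theta$, where
\[
\delta_k=(k+1)m_{k+1}-(k+2)m_k=1-(k+1)d_{k+1}+(k+2)d_k .
\]
By \eqref{eq:d},
\begin{equation}\label{eq:delta}
-k(k+2)2^{k-1}\le\frac{1-\delta_k(\theta)}\theta\le(k+1)^22^k-k(k+2).
\end{equation}
As $\theta\to0$ we have $\theta u_k\to1$, so $g_k(\theta)+k\log\theta\to-k-\binom k2\log2$. Writing $\tau_k=2^{-k(k+3)/2}$, we obtain
\begin{equation}\label{eq:Delta}
\Delta_k(\theta)=\log\frac{\tau_k}{e\theta}+\int_0^\theta\frac{1-\delta_k(\xi)}\xi\,d\xi .
\end{equation}

For $k\le2$ everything is explicit. With $W=\sqrt{1+8\theta^2}$,
\begin{equation}\label{eq:small}
m_1=1-\theta,\qquad m_2=1-4\theta+W,\qquad\frac{2m_1}{m_2}=\frac{3+u_2}{2+u_2},
\end{equation}
and $g_1=-\log\theta-m_1$, $g_2=\log\frac{1+W}{4\theta^2}-m_2$. Thus $\Delta_1$ is the left side of \eqref{eq:theta1}. Evaluating it gives $\Delta_1(0.2690)>0>\Delta_1(0.2691)$.

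\subsection{The transition points}

\begin{lemma}\label{lem:sign}
For every $k\ge1$ there is $\theta^\circ\in(0,1)$ such that $\delta_k>0$ on $(0,\theta^\circ)$ and $\delta_k<0$ on $(\theta^\circ,1)$.
\end{lemma}

\begin{proof}
For $k=1$ we have $\delta_1=2W-1-5\theta$ and $4W^2-(1+5\theta)^2=(3-7\theta)(1-\theta)$, so $\theta^\circ=3/7$. Let $k\ge2$, and put
\[
\nu=\frac{k(k+2)}{(k+1)^2},\qquad v=\nu u_k(\theta),\qquad
\eta(v)=\mu_k(v)-\mu_k(v/2)=\sum_{r\in\cR_k}\frac{vr}{(v+r)(v+2r)}.
\]
The identities \eqref{eq:rec} give $\mu_{k+1}=\mu_k+\frac{\mu_{k+1}}{k+1}(1-\eta)$, that is, $\frac{\mu_{k+1}}{k+1}=\frac{\mu_k}{k+\eta}$. Now $\delta_k=(k+1)^2\theta(u_{k+1}-v)$ has the sign of $\frac{\mu_{k+1}(v)}{(k+1)v}-\theta$. Since $\theta=\nu\mu_k(v/\nu)/(kv)$, this is also the sign of
\[
\Psi(v)=\frac{\mu_k(v)}{\nu\mu_k(v/\nu)}-1-\frac{\eta(v)}k .
\]
Let $v_0=5$ if $k=2$, and $v_0=k(k-1)2^{k-1}$ otherwise. As $\Psi(v)\to1/\nu-1>0$ when $v\to\infty$, it suffices to show that $\Psi$ is strictly increasing on $[v_0,\infty)$ and negative on $(0,v_0]$.

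By Lemma~\ref{lem:roots}, and because $\cR_2=\{2\pm\sqrt2\}$, we have $v_0>\sqrt2\max\cR_k$. So on $[v_0,\infty)$ every summand of $\eta$ is strictly decreasing, and every summand of $\mu_k$ is a concave function of $\log v$. Then $\log\mu_k$ is also concave in $\log v$, and $\mu_k(v)/\mu_k(v/\nu)$ is nondecreasing. Hence $\Psi$ is strictly increasing there.

Let $r_1=\min\cR_k>1/k$. Comparing the two sums term by term,
\[
\frac{\mu_k(v)}{\nu\mu_k(v/\nu)}\le\frac{v/\nu+r_1}{v+r_1}=1+\frac1{k(k+2)}\cdot\frac v{v+r_1}.
\]
Thus $\Psi(v)<0$ provided that $(k+2)\eta(v)>v/(v+r_1)$. For $v\le1$, the summand of $\eta$ with $r=r_1$ is already large enough. For $1\le v\le v_0$, we show that $(k+2)\eta(v)>1$. Write $c_j=[z^j]P_k$. Then
\begin{equation}\label{eq:poly}
P_k(v)P_k(v/2)\bigl((k+2)\eta(v)-1\bigr)=\sum_{i,j}c_ic_j2^{-j}\bigl((k+2)(i-j)-1\bigr)v^{i+j}.
\end{equation}
For $k=2$ this equals $v-1+v^2(6+4v-v^2)/16$, which is positive on $[1,5]$. Let $k\ge3$. If $i-j=l\ge1$, the terms $(i,j)$ and $(j,i)$ together have coefficient
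\[
c_ic_j2^{-i}\bigl((k+2)l(2^l-1)-2^l-1\bigr)>0.
\]
The term $(i,i)$ has coefficient $-c_i^22^{-i}$. For $0<i<k$ we have $c_{i+1}c_{i-1}\ge c_i^2/8$, so this term is outweighed by $(i+1,i-1)$ and $(i-1,i+1)$, which contribute at least $c_i^22^{-i}(6k+7)/16$. Hence all coefficients in \eqref{eq:poly} are positive except the first and the last. The two lowest terms sum to $\binom k2v-1$ and the two highest to $c_k^22^{-k}v^{2k-1}(v_0-v)$. Both sums are nonnegative on $[1,v_0]$, so \eqref{eq:poly} is positive there.
\end{proof}

\begin{lemma}\label{lem:theta}
The function $\Delta_k$ has a unique zero $\theta_k\in(0,1)$, and it is positive on $(0,\theta_k)$ and negative on $(\theta_k,1)$. Moreover, $\tau_k/4<\theta_k<2\tau_k$, and there is an absolute constant $c>0$ such that $\delta_k\ge c$ on $(0,\theta_k]$ for every $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta} and Lemma~\ref{lem:sign}, $\Delta_k$ decreases from $+\infty$ on $(0,\theta^\circ)$ and then increases to $\Delta_k(1)=0$. This gives the first assertion, with $\theta_k<\theta^\circ$. We already know that $0.2690<\theta_1<0.2691$. For $k\ge2$, \eqref{eq:delta} and \eqref{eq:Delta} give
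\[
\Delta_k(\tau_k)\le-1+\bigl((k+1)^22^k-k(k+2)\bigr)\tau_k\le-\tfrac18,\qquad
\Delta_k(\tau_k/4)\ge\log\tfrac4e-k(k+2)2^{k-3}\tau_k>0.
\]
Finally, \eqref{eq:delta} shows that $\delta_k\ge1/2$ on $(0,\theta_k]$ for all large $k$. For each of the finitely many other $k$, the function $\delta_k$ is continuous and positive on $(0,\theta_k]$ and tends to $1$ at $0$.
\end{proof}

We can now justify the definition of $\varphi$. Since $\tau_{k+1}\le\tau_k/8$, the sequence $\theta_k$ is strictly decreasing, and so $\sigma_k^-<\sigma_k^+$. Next, $\sigma_{k+1}^--\sigma_k^+=\delta_k(\theta_k)/((k+1)(k+2))>0$, and $\sigma_k^\pm\to1$ by \eqref{eq:d}. The nonzero slopes of $\varphi$ are $-1/\delta_k(\theta_k)$, so $\varphi$ is nonincreasing and Lipschitz. Also, $\sigma_2^-<2/5$, and $\theta_2<1/32$ gives $\sigma_2^+>5/8$; this accounts for the example after Theorem~\ref{thm:main}.

\subsection{Two coarse estimates}

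For the rest of this section, $(\kk,\xx)$ is extremal, with $a$ parts and $b$ cells. We write $k=\min k_i$ and $D=b-s\ge0$. Every part has size $k$ or $k+1$.

For integers $n,j\ge0$ we have $\binom n2\ge jn-\binom{j+1}2$, with equality if $n\in\{j,j+1\}$. So any $s$ cells span at least $js-a\binom{j+1}2$ half edges, and Maclaurin's inequality yields
\begin{equation}\label{eq:upper}
\Lambda(\kk)\le s!\binom bsb^{-s}\,2^{a\binom{j+1}2-js}.
\end{equation}
Suppose $T\le2s$, and let $a_0=T-s$ and $\kappa=\lfloor s/a_0\rfloor$. The balanced pattern $\kk_0$ with $a_0$ parts and $s$ cells attains the corresponding bound with $j=\kappa$. Since $a=a_0-D$, we have $D<s$, and hence $\binom bsb^{-s}\le b^{D-s}/D!\le s^{D-s}/D!$. Therefore
\begin{equation}\label{eq:poisson}
1\le\frac{\Lambda(\kk)}{\Lambda(\kk_0)}\le\frac1{D!}\Bigl(s2^{-\binom{\kappa+1}2}\Bigr)^D .
\end{equation}

\begin{lemma}\label{lem:apriori}
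If $T\le3s$, then $D=O\bigl(s2^{-\binom k2}\bigr)$.
\end{lemma}

\begin{proof}
Suppose first that $T-s>s/4$. Then $s$ cells can be arranged in parts of size at most $4$ at cost at most $T$, so $\Lambda(\kk)\ge s!s^{-s}2^{-3s/2}\ge2^{-3s}$. On the other hand, \eqref{eq:upper} with $j=4$ gives $\Lambda(\kk)\le2^{10a-4s}$. Thus $a\ge s/10$ and $k\le30$, and the bound follows from $D\le2s$.

Otherwise $\kappa\ge4$. By \eqref{eq:poisson} and $D!\ge(D/e)^D$, we have $D\le es2^{-\binom{\kappa+1}2}$. It follows that $(\kappa+3)D\le s/(\kappa+1)<a_0$, so $b<(\kappa+1)a_0+D<(\kappa+2)a$. Hence $k\le\kappa+1$, as required.
\end{proof}

\begin{lemma}\label{lem:smallD}
If at least $j+2$ parts have size $j$, then $b2^k\tau_j\le e(D+1)2^{\binom{D+2}2}$.
\end{lemma}

\begin{proof}
Let $\kk$ have $E$ half edges. Any $D$ cells meet at most $Dk$ of them, so $\Lambda(\kk)\le s!\binom bsb^{-s}2^{Dk-E}$ by Maclaurin's inequality. Replace $j+2$ parts of size $j$ by $j+1$ parts of size $j+1$. The new pattern $\kk'$ has cost $T$, $b+1$ cells and $E+j(j+3)/2$ half edges. Any $D+1$ of its cells meet at least $(D+1)(k-1)-\binom{D+1}2$ half edges. Giving all its cells the same weight, we get
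\[
1\ge\frac{\Lambda(\kk')}{\Lambda(\kk)}\ge\frac{b+1}{D+1}\Bigl(\frac b{b+1}\Bigr)^s\tau_j\,2^{k-\binom{D+2}2}.
\]
The lemma follows because $(1+1/b)^s\le e$.
\end{proof}

\subsection{Exchanging parts}\label{sec:exchange}

Define $S(\theta)=\sum_im_{k_i}(\theta)$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:exchange}
Suppose $T\le3s$, and let $j\ge1$.
\begin{enumerate}[(1)]
\item If at least $j+2$ parts have size $j$, then $S(\theta_j)\ge s-O(1)$.
\item If at least $j+1$ parts have size $j+1$, then $S(\theta_j)\le s+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d(\theta)=\sum_id_{k_i}(\theta)=b-S(\theta)$. We must show that $d(\theta_j)\le D+O(1)$ in (1) and that $d(\theta_j)\ge D-O(1)$ in (2). Let $D_0$ be a large absolute constant. If $D<D_0$, then (2) is trivial, and (1) follows from Lemma~\ref{lem:smallD} because $d(\theta_j)\le b2^k\theta_j\le2b2^k\tau_j$.

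So assume $D\ge D_0$, and define $\theta\in(0,1)$ by $d(\theta)=D$. By \eqref{eq:d} we have $\theta\le D/b$, and Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:thetasmall}
\theta\le\tfrac23\qquad\text{and}\qquad\theta=O\bigl(2^{-\binom k2}\bigr).
\end{equation}
Let $Y_1,\ldots,Y_a$ be independent Bernoulli sums, where the summands of $Y_i$ have means $r\theta/(x_i+r\theta)$ for $r\in\cR_{k_i}$. Then $k_i-Y_i$ has generating function $P_{k_i}(x_iz/\theta)/P_{k_i}(x_i/\theta)$, so
\begin{equation}\label{eq:tilt}
N(\kk,\xx)=\theta^s\cdot\prod_i\Bigl(e^{-k_ix_i}P_{k_i}(x_i/\theta)\Bigr)\cdot\Pr\Bigl[\sum_iY_i=b-s\Bigr].
\end{equation}
This identity holds for any pattern with positive weights. The $i$th factor of the product is at most $e^{g_{k_i}(\theta)}$, with equality when $x_i=\theta u_{k_i}(\theta)$.

\begin{claim}\label{clm}
The sum $\sum_iY_i$ has mean within $1$ of $D$ and variance $\Omega(D)$. Also, $\E Y_i\le k_i2^{k_i}\theta$ for every $i$.
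\end{claim}

\begin{poc}
Apply Lemma~\ref{lem:darroch} to $H(w)=\prod_i\prod_{r\in\cR_{k_i}}(x_i+rw)$, noting that $1\le D<b$. Up to a factor independent of $\xx$, we have $F=H_D$. So $\partial N/\partial x_i=0$ reads
\[
k_i=\sum_{r\in\cR_{k_i}}\frac1{x_i+r\xi_{i,r}},
\]
where $\xi_{i,r}=K_{D-1}/K_D\in[\zeta_D,\zeta_{D+1}]$ for $K=H/(x_i+rw)$. By continuity, the equation remains true if all the $\xi_{i,r}$ are replaced by a suitable common value $\xi_i\in[\zeta_D,\zeta_{D+1}]$. It then says that $\xi_i<1$ and $x_i=\xi_iu_{k_i}(\xi_i)$. Consequently $\sum_im_{k_i}(\xi_i)=\sum_ik_ix_i=s=S(\theta)$. As each $m_{k_i}$ is strictly decreasing, we get $\zeta_D\le\theta\le\zeta_{D+1}$. The mean of $\sum_iY_i$ is $M(\theta)$, which lies in $[D-1,D+1]$ by Lemma~\ref{lem:darroch}(2).

Next, since $\sum k_ix_i=s\ge b/3$ and $x_i\le1$, the parts with $x_i\ge1/6$ contain at least $b/6$ cells. By \eqref{eq:thetasmall} we have $r\theta=O(1)$ for all $r\in\cR_{k_i}$. So each such part satisfies
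\[
\Var Y_i=\sum_{r\in\cR_{k_i}}\frac{x_ir\theta}{(x_i+r\theta)^2}=\Omega(k_i2^k\theta).
\]
The total variance is thus $\Omega(b2^k\theta)$, and $b2^k\theta\ge d(\theta)=D$.

Finally, $\zeta_{D+1}/\theta$ is the ratio of the probabilities that $\sum_iY_i$ equals $D$ and $D+1$. By Lemma~\ref{lem:flat} it is at most $2$ when $D_0$ is large. Hence $\xi_i\le2\theta$, and
\[
\E Y_i\le\max\{1,\theta/\xi_i\}\sum_{r\in\cR_{k_i}}\frac{r\xi_i}{x_i+r\xi_i}=\max\{1,\theta/\xi_i\}\,d_{k_i}(\xi_i)\le k_i2^{k_i}\theta.\qedhere
\]
\end{poc}

In case (1), replace $j+2$ parts of size $j$ by $j+1$ parts of size $j+1$. In case (2), do the reverse. The cost is unchanged, and $D$ becomes $D\pm1$, with the upper sign in case (1). Give each cell in a new part of size $l$ the weight $\theta u_l(\theta)$, so that the Bernoulli sum of this part has mean $d_l(\theta)$.

Let $Y$, $Z$ and $Z'$ be the Bernoulli sums of the retained, removed and new parts, respectively. Since $|j-k|\le1$, Claim~\ref{clm}, \eqref{eq:d} and \eqref{eq:thetasmall} show that $\E Z$ and $\E Z'$ are $O(k^22^k\theta)=O(1)$. Hence $\E Y=D+O(1)$ and, as $\Var Z\le\E Z$, also $\Var Y=\Omega(D)$. Lemma~\ref{lem:flat} gives
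\[
\Pr[Y+Z'=D\pm1]=e^{O(1/D)}\Pr[Y+Z=D].
\]
By \eqref{eq:tilt}, the exchange multiplies $N$ by at least $\exp(\pm\Delta_j(\theta)-O(1/D))$. Extremality therefore implies
\begin{equation}\label{eq:near}
\pm\Delta_j(\theta)\le O(1/D).
\end{equation}

In case (1) we may assume $\theta<\theta_j$. Then $\Delta_j(\theta)\ge c\log(\theta_j/\theta)$ by Lemma~\ref{lem:theta}, so $\theta_j/\theta\le1+O(1/D)$. By \eqref{eq:d}, $d(\theta_j)\le D\theta_j/\theta\le D+O(1)$.

In case (2) we may assume $\theta>\theta_j$, and we claim that $-\Delta_j(\theta)=\Omega(\log(\theta/\theta_j))$. For large $j$, this holds because $\delta_j\ge1/2$ on $(0,\theta]$, by \eqref{eq:delta} and \eqref{eq:thetasmall}. For each of the finitely many other $j$, Lemma~\ref{lem:theta} shows that $-\Delta_j(\xi)/\log(\xi/\theta_j)$ extends to a positive continuous function on $[\theta_j,2/3]$. Now \eqref{eq:near} gives $\theta_j/\theta\ge1-O(1/D)$, and so $d(\theta_j)\ge D\theta_j/\theta\ge D-O(1)$.
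\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $A(y)=T\varphi(y/T)$. Since $A$ is nonincreasing and has an absolute Lipschitz constant, it suffices to prove
\begin{equation}\label{eq:goal}
A(s+C)-1<a<A(s-C)+1.
\end{equation}
If $T>3s$, then $a=\lfloor T/2\rfloor$ by Theorem~\ref{thm:range}(1), whose proof in Section~\ref{sec:periodic} does not use Theorem~\ref{thm:main}. As $s/T<1/\gamma=\sigma_1^+$, this gives \eqref{eq:goal}.

Suppose $T\le3s$. Let $p$ parts have size $k$ and $q$ parts have size $k+1$, so that $T=(k+1)p+(k+2)q$. Then $S(\theta_k)/T$ is the convex combination of $\sigma_k^+$ and $\sigma_{k+1}^-$ with coefficients $(k+1)p/T$ and $(k+2)q/T$. Hence
\begin{equation}\label{eq:AS}
A(S(\theta_k))=p+q=a.
\end{equation}
We also have the identities
\begin{equation}\label{eq:S}
S=\frac{Tm_{k+1}-p\delta_k}{k+2}=\frac{Tm_k+q\delta_k}{k+1},\qquad a=\frac{T+p}{k+2}=\frac{T-q}{k+1}.
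\end{equation}

If $p,q\le k+2$, then $T=O(k^2)$. So $D=O(1)$ by Lemma~\ref{lem:apriori}, and $0\le b-S(\theta_k)\le b2^k\theta_k=O(1)$. Thus $S(\theta_k)=s+O(1)$, and \eqref{eq:goal} follows from \eqref{eq:AS}. From now on, assume $\max\{p,q\}\ge k+3$.

We first prove the upper bound. If $p\ge k+2$, it follows from \eqref{eq:AS} and Lemma~\ref{lem:exchange}(1) with $j=k$. Otherwise $q\ge k+3$, and we may take $j=k+1$ instead. Since $\delta_k(\theta_{k+1})>0$, \eqref{eq:S} gives $T\sigma_{k+1}^+\ge S(\theta_{k+1})\ge s-O(1)$. Hence $A(s-C)\ge T/(k+2)>a-1$.

For the lower bound, if $q\ge k+1$ we use \eqref{eq:AS} and Lemma~\ref{lem:exchange}(2) with $j=k$. Otherwise $p\ge k+3$ and $a>T/(k+1)-1$, so it is enough to show that $A(s+C)\le T/(k+1)$. This is trivial for $k=1$. For $k\ge2$, apply Lemma~\ref{lem:exchange}(2) with $j=k-1$. By \eqref{eq:delta} we have $|\delta_k(\theta_{k-1})|=O(1)$, so \eqref{eq:S} gives $T\sigma_k^-=S(\theta_{k-1})+O(1)\le s+O(1)$, as required.\qed

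\section{The range of validity of Conjecture~\ref{conj}}\label{sec:range}

The three parts of Theorem~\ref{thm:range} are proved in the three subsections below. We call parts of size $1$ and $2$ \emph{singletons} and \emph{pairs}. Two local moves appear: splitting a singleton off a larger part, and exchanging two pairs with three singletons. Both were used in \cite{GJLS}, and the second also underlies the counterexample for $(s,t)=(5,10)$ in \cite{BMP}. We reach the sharp constant by letting the exchange change the total weight of the parts involved and by using log-concavity. We shall write
\[
P_2(z)^2=\sum_{j=0}^4Q_jz^j,\qquad(Q_0,\ldots,Q_4)=(1,4,5,2,\tfrac14).
\]

\subsection{Periodicity above the threshold}\label{sec:periodic}

Let $(\kk,\xx)$ be extremal. We show that, unless $\kk$ is the conjectured pattern, the total weight $k_ix_i$ of each part is at least $1/\gamma$ times its cost. We use the following monotone likelihood ratio comparison, for a random variable $X$ with values in $\{0,\ldots,k\}$:
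\begin{equation}\label{eq:mlr}
\text{if $\Pr[X=j]=h_j\,[z^j]P_k$ and $h_{j+1}\ge uh_j$ for all $j<k$, then $\E X\ge\mu_k(u)$.}
\end{equation}

\begin{lemma}\label{lem:big}
A part of size $k\ge3$ has total weight greater than $k/2$. If $k=3$, its total weight is at least $28/15$.
\end{lemma}

\begin{proof}
Let $x$ be the weight of its cells, and let $X$ be the number of them that are chosen. Replace two of these cells by a singleton of weight $2x$. This preserves the cost and the total weight, and it multiplies $F$ by $\E\,\omega_X$, where
\[
\omega_j=\frac{\binom{k-2}j+2^j\binom{k-2}{j-1}}{\binom kj}=1+\frac{j\bigl((k-j)(2^j-2)-j+1\bigr)}{k(k-1)}.
\]
Here $\omega_0=\omega_1=1$, $\omega_j>1$ for $2\le j<k$, $\omega_{k-1}=2^{k-1}/k\ge4/3$, and $\omega_k=0$. Since $\E\,\omega_X\le1$ and $\Pr[X\ge2]>0$, we must have $\Pr[X=k]>0$ and $\Pr[X=k]\ge\frac13\Pr[X=k-1]$. In the notation of \eqref{eq:mlr}, this says $h_k\ge uh_{k-1}$ for $u=k2^{k-1}/3$. The sequence $h_j$ is log-concave by \eqref{eq:law}, so \eqref{eq:stat} and \eqref{eq:mlr} give $kx\ge\mu_k(u)$. The coefficients of $P_k(2^{(k-1)/2}z)$ are symmetric, so $\mu_k(u)>\mu_k(2^{(k-1)/2})=k/2$. For $k=3$ we have $\mu_3(4)=28/15$.
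\end{proof}

\begin{lemma}\label{lem:pairs}
If there are at least two pairs, then each has total weight at least $m_2(\theta_1)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GJLS}, all cells in pairs have the same weight $x$. If the lemma fails, then $2x=m_2(\theta)$ for some $\theta\in(\theta_1,1)$. Put $u=u_2(\theta)=x/\theta$. By \eqref{eq:small} we have $u<2.2$ and $4x<3$.

Let $X$ be the number of chosen cells in two fixed pairs, and let $\pi_j=Q_ju^j/P_2(u)^2$. By \eqref{eq:law}, $\Pr[X=j]=\pi_jh_j$ for a log-concave sequence $h_0,\ldots,h_4$. Both $X$ and the distribution $\pi$ have mean $4x$. So the numbers $\eps_j=\pi_j(h_j-1)$ satisfy
\begin{equation}\label{eq:moments}
\sum_j\eps_j=\sum_jj\eps_j=0.
\end{equation}

We first note that $h_2,h_3\ge h_4$. Indeed, if $h_2<h_4$, then $h_0\le h_1\le h_2\le h_3$ by log-concavity. With $i=\lfloor4x\rfloor\le2$, every term of $\sum_j(j-4x)\pi_j(h_j-h_i)$ is then nonnegative and the last is positive, although the sum is zero. So $h_2\ge h_4$, and $h_3\ge\sqrt{h_2h_4}\ge h_4$.

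Replace the two pairs by three singletons of weight $\lambda x$. This multiplies $N$ by
\begin{equation}\label{eq:gain}
e^{(4-3\lambda)x}\sum_j\omega_j\pi_jh_j,\qquad\text{where }(\omega_0,\ldots,\omega_4)=\bigl(1,\tfrac34\lambda,\tfrac35\lambda^2,\tfrac12\lambda^3,0\bigr).
\end{equation}
We obtain a contradiction by choosing $\lambda$ so that \eqref{eq:gain} exceeds $1$.

\emph{Case 1: $u\le2$.} Take $\lambda=4/3$. Then \eqref{eq:gain} equals
\[
1+\frac{u^2}{P_2(u)^2}\Bigl(\frac13h_2+\frac{10u}{27}h_3-\frac{u^2}4h_4\Bigr).
\]
This exceeds $1$, because $\frac13+\frac{10u}{27}>\frac{u^2}4$, $h_2,h_3\ge h_4$, and $\Pr[X\ge2]>0$.

\emph{Case 2: $2<u<2.2$.} We need two more facts about $h$. First, $h_4\le1$. Otherwise $\eps_2,\eps_3,\eps_4>0$, so $\eps_0=\eps_2+2\eps_3+3\eps_4>0$, and then $\eps_1>0$ by log-concavity. This contradicts \eqref{eq:moments}.

Second, $\max\{h_2,h_3\}\ge1$. Otherwise $\eps_2,\eps_3,\eps_4<0$, so $h_1>1$ and $h_4\le h_3\le h_2^2/h_1<1/h_1$. Then \eqref{eq:moments} gives $\pi_1(h_1-1)>(3\pi_3+4\pi_4)(1-1/h_1)$. Hence
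\[
\Pr[X=1]=\pi_1h_1>3\pi_3+4\pi_4=\frac{6u^3+u^4}{P_2(u)^2}>1,
\]
which is absurd.

Now take $\lambda=(3+u)/(2+u)\in(1.238,1.25)$, so that $\lambda x=m_1(\theta)$ by \eqref{eq:small}. Then
\[
e^{(4-3\lambda)x}\sum_j\omega_j\pi_j=\frac{e^{-3\lambda x}(1+\lambda u)^3}{e^{-4x}P_2(u)^2}=e^{-\Delta_1(\theta)}>1.
\]
It remains to check that $\sum_j\omega_j\eps_j\ge0$. By \eqref{eq:moments}, we may subtract an affine function of $j$ from $\omega_j$, and this gives
\[
\sum_j\omega_j\eps_j=\bigl(1-\tfrac32\lambda+\tfrac35\lambda^2\bigr)\eps_2+\bigl(2-\tfrac94\lambda+\tfrac12\lambda^3\bigr)\eps_3+3(\lambda-1)|\eps_4|.
\]
The three coefficients lie in $(0,0.07)$, $(0,0.17)$ and $(0.71,0.75)$, respectively. Since $h_2,h_3\ge h_4$, $\pi_2\le5\pi_4$ and $\pi_3\le4\pi_4$, we have $\eps_2\ge-5|\eps_4|$ and $\eps_3\ge-4|\eps_4|$. At most one of $\eps_2,\eps_3$ is negative, so the sum is at least $(0.71-0.68)|\eps_4|\ge0$.
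\end{proof}

\begin{lemma}\label{lem:single}
If some pair has total weight $y\ge m_2(\theta_1)$, then every singleton has weight at least $m_1(\theta_1)=2/\gamma$.
\end{lemma}

\begin{proof}
Fix a singleton of weight $x$. If $b=s$, then $x=1$ by \eqref{eq:stat}, so assume $b>s$. Let $f_j$ be the coefficient of $z^{s-j}$ in the product over all parts other than this singleton and this pair. Then $f_2,f_3>0$, and
\[
F=f_0+(x+y)f_1+(xy+y^2/8)f_2+xy^2f_3/8 .
\]
With $v=yf_3/(2f_2)$, the equation $\partial F/\partial x=\partial F/\partial y$ becomes $x=\frac y2\cdot\frac{3+v}{2+v}$. The number of chosen cells in the pair has a law of the form in \eqref{eq:mlr}, with $h_j$ proportional to $(y/2)^j(f_j+xf_{j+1})$. By log-concavity, $f_{j+1}\ge(f_3/f_2)f_j$ for $j\le2$, so $y\ge\mu_2(v)$.

Let $u=\max\{v,u_2(\theta_1)\}$, and write $u=u_2(\theta)$ with $\theta\le\theta_1$. Then $y\ge\mu_2(u)=m_2(\theta)$, and \eqref{eq:small} yields $x\ge\frac{m_2(\theta)}2\cdot\frac{3+u}{2+u}=m_1(\theta)\ge m_1(\theta_1)$.
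\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(1)]
Suppose an extremal pattern has $a<\lfloor T/2\rfloor$, so that $b\ge a+2$. We claim that $k_ix_i\ge(k_i+1)/\gamma$ for all $i$, with strict inequality when $k_i\ge2$. For $k_i\ge3$ this follows from Lemma~\ref{lem:big} and $\gamma>8/3$. If the pattern has parts of sizes $2$ and $3$, then Lemma~\ref{lem:big} and Theorem~\ref{thm:GJLS} show that each pair has total weight at least $56/45>3/\gamma$. If all sizes are at most $2$, there are $b-a\ge2$ pairs. Lemmas~\ref{lem:pairs} and~\ref{lem:single} then apply, and $m_2(\theta_1)>3/\gamma$ because $\delta_1(\theta_1)>0$. As the pattern is balanced, this proves the claim. Summing over $i$ gives $s>T/\gamma$, that is, $t<\gamma s+1$.
\end{proof}

\subsection{Counterexamples below the threshold}

We now run the exchange in the opposite direction, with the ratio of weights fixed at its critical value.

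\begin{proof}[Proof of Theorem~\ref{thm:range}(2)]
Put $x_0=m_1(\theta_1)=0.7309\ldots$, $\lambda=2x_0/m_2(\theta_1)=1.2384\ldots$ and $\beta=4/\lambda-3\in(0,0.23)$. For $0\le j\le3$, let $\omega_j=Q_j\lambda^{-j}/\binom3j$. To three decimal places these numbers are $1$, $1.077$, $1.087$ and $1.053$, so they form a concave sequence. Define
\[
B(y)=\sum_{j=0}^3\omega_j\binom3jy^j(1-y)^{3-j},\qquad f(y)=\frac{y^4}{4\lambda^4(1-y)}.
\]
The equation $\Delta_1(\theta_1)=0$ says exactly that $B(x_0)+f(x_0)=e^{\beta x_0}$. On $[0,1]$ we have $B'\ge3(\omega_3-\omega_2)>-0.11$ and $\beta e^{\beta y}<0.29$. The function $f$ is convex and increasing on $[0,1)$, and $f'(x_0)>1.03$.

The conjectured pattern has $p$ singletons and $q\in\{0,1\}$ pairs, where $T=2p+3q$. Suppose it is extremal. Let $\ell=s-x_0p=(\gamma s-T+3q)/\gamma$. By hypothesis, $\ell>2.55$ if $q=0$ and $\ell>5.84$ if $q=1$. In either case,
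\begin{equation}\label{eq:ell}
1.03(\ell-2q-1.54)>0.4\ell .
\end{equation}
Also $s\le p+2q$ gives $\ell\le\theta_1p+2q$, so $p>9$.

Let $x$ be the common weight of the singletons, and let $n$ be the random number of them that are chosen. Then $s-2q\le n\le\min\{s,p\}$ and $x=\E n/p$. So both $n/p$ and $x$ lie between $x_0$ and $\min\{1,x_0+\ell/p\}$. Replace three singletons by two pairs whose cells have weight $x/\lambda$. This multiplies $N$ by at least $e^{-\beta x}\,\E\,G(n)$, where
\[
G(n)=\sum_{j=0}^3\omega_j\frac{\binom3j\binom{p-3}{n-j}}{\binom pn}+\frac1{4\lambda^4}\cdot\frac{n(n-1)(n-2)(n-3)}{p(p-1)(p-2)(p-n+1)}.
\]
A theorem of Hoeffding \cite[Theorem~4]{Hoeffding} states that the mean of a concave function of a sample sum is at least as large without replacement as with replacement. So the sum over $j$ is at least $B(n/p)\ge B(x_0)-0.11\ell/p$. The last term of $G(n)$ is at least $f\bigl(\frac{n-3}{p-2}\bigr)$, and
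\[
\frac{n-3}{p-2}-x_0\ge\frac{\ell-2q-3+2x_0}{p-2}\ge\frac{\ell-2q-1.54}p .
\]
Together with \eqref{eq:ell}, these estimates give $G(n)>e^{\beta x_0}+0.29\ell/p\ge e^{\beta x}$. Thus $N$ increases, a contradiction.
\end{proof}

\subsection{The range \texorpdfstring{$t<2s$}{t<2s}}

\begin{proof}[Proof of Theorem~\ref{thm:range}(3)]
The conjectured pattern is the pattern $\kk_0$ of \eqref{eq:poisson}. If $s\le2^{\binom{\kappa+1}2}$, the right side of \eqref{eq:poisson} is at most $1$, so $\kk_0$ is extremal.

Conversely, suppose $\kk_0$ is extremal. Its smallest part has size $\kappa$, and it has $D=0$. If at least $j+2$ parts have size $j$ for some $j\in\{\kappa,\kappa+1\}$, then Lemma~\ref{lem:smallD} gives
\[
s\le\frac{2e}{2^\kappa\tau_{\kappa+1}}=4e\cdot2^{\binom{\kappa+2}2}.
\]
Otherwise $s\le\kappa(\kappa+1)+(\kappa+1)(\kappa+2)=2(\kappa+1)^2$. In both cases $s\le11\cdot2^{\binom{\kappa+2}2}$.
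\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Theorem~\ref{thm:main} answers Problem~5.1 of \cite{GJLS} up to a bounded error, and exactly on the flat pieces of $\varphi$ when $s$ is away from their ends and $k+1$ divides $t-1$. We have not computed the constant $C$, and on the sloped pieces our argument does not select one of the remaining candidates.

\begin{problem}
What is the supremum of $|a-T\varphi(s/T)|$ over all $s$, $t$ and optimal $a$?
\end{problem}

The additive constants in Theorem~\ref{thm:range} have not been optimized either. It would be interesting to close the window that they leave.

\begin{problem}
For each parity of $t$, find a constant $c_0$ such that, when $t\ge2s$ and $s\to\infty$, Conjecture~\ref{conj} holds for $t\ge\gamma s-c_0+o(1)$ and fails for $t\le\gamma s-c_0-o(1)$.
\end{problem}

\end{document}
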